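\documentclass[11pt]{article}
\usepackage[totalwidth=14.0cm,totalheight=20.0cm]{geometry}
\usepackage{latexsym,amsthm,amsmath,amssymb,url}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Open Problem}

\newcommand{\fas}{{\rm fas}}
\newcommand{\acs}{{\rm acs}}
\newcommand{\val}{{\rm val}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\2}{\vspace{0.2cm}}

\title{The Berger--Shor bound is optimal for approximating maximum acyclic subdigraphs with bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\fas(D)$ be the minimum size of a feedback arc set of a digraph $D$ with $m$ arcs. Berger and Shor (1990) gave an algorithm that finds a feedback arc set of size at most $(\frac12-\Omega(1/\sqrt{\Delta}))m$ in any oriented graph of maximum degree $\Delta$. We prove that efficient algorithms can improve only the constant in this bound, even when $D$ is almost acyclic. Assuming the Unique Games Conjecture, for every $\varepsilon>0$ it is NP-hard under randomized reductions to tell $\fas(D)\le\varepsilon m$ from $\fas(D)\ge(\frac12-C/\sqrt{\Delta})m$, where $C$ is an absolute constant. This holds already for regular oriented graphs of arbitrarily large girth. Consequently, the optimal approximation ratio for {\sc Maximum Acyclic Subgraph} in maximum degree $\Delta$ is $\frac12+\Theta(1/\sqrt{\Delta})$. For bipartite oriented multigraphs with degrees at most $d$ in one part, we determine exactly, for every $d\ge 2$, both the tight upper bound on $\fas(D)/m$ and the optimal approximation ratio.
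\end{abstract}

\section{Introduction}\label{sec:intro}

Digraphs in this paper may have parallel arcs and, unless stated otherwise, have no loops. A digraph with no directed 2-cycle is an {\em oriented multigraph}, and it is an {\em oriented graph} if it also has no parallel arcs. We write $m$ for the number of arcs. The {\em degree} of a vertex is the number of arcs incident with it, and $\Delta$ is the maximum degree. A {\em feedback arc set} of $D$ is a set of arcs meeting all directed cycles. Its minimum size is $\fas(D)$, so $\acs(D)=m-\fas(D)$ is the maximum number of arcs in an acyclic subdigraph. Computing $\acs(D)$ is the {\sc Maximum Acyclic Subgraph} problem.

Any ordering of the vertices, or its reverse, gives an acyclic subdigraph with at least $m/2$ arcs. To beat this trivial approximation, Berger and Shor \cite{BS1990,BS1997} bounded the degree. Their algorithm keeps $(\frac12+\Omega(1/\sqrt{\Delta}))m$ arcs of any oriented graph. Alon \cite{Alon2002} extended the bound to weighted oriented graphs, and Zhou \cite{Zhou2026} found the best constant that is valid for all $\Delta$ at once.

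\begin{theorem}\label{thm:zhou}\cite{Zhou2026}
Every oriented multigraph $D$ with maximum degree at most $\Delta$ satisfies $\fas(D)\le(\frac12-\frac{\sqrt2}{6\sqrt{\Delta}})m$. A randomized polynomial-time algorithm attains this bound in expectation.
\end{theorem}

Exact bounds are known for small degrees. Hanauer et al.\ \cite{HBA2013,Hanauer2017} proved that $\fas(D)\le m/3$ when $\Delta\le4$. Gutin, Lei, Yeo and Zhou \cite{GLYZ} extended this to $\Delta\le5$ and showed that it fails for $\Delta=6$. For large $\Delta$, the order $1/\sqrt\Delta$ is best possible by results on tournaments due to Jung \cite{Jung1970}, Spencer \cite{Spencer1971,Spencer1980} and Fernandez de la Vega \cite{dlV1983}.

These examples do not settle the approximation problem that motivated the bounds. In them $\acs(D)$ is itself close to $m/2$, so every algorithm is nearly optimal on them. The approximation ratio is decided by digraphs that are almost acyclic, where an algorithm could hope to keep far more arcs than Theorem~\ref{thm:zhou} promises. Guruswami, H{\aa}stad, Manokaran, Raghavendra and Charikar \cite{GHMRC} proved that, with no bound on the degree, no ratio above $1/2$ is achievable under the Unique Games Conjecture (UGC) of Khot \cite{Khot2002}. Their theorem gives no rate in terms of $\Delta$, and we are not aware of an earlier hardness bound that approaches $1/2$ at a polynomial rate in $\Delta$.

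Our main result gives the optimal rate. A digraph is {\em $k$-regular} if all its in-degrees and out-degrees equal $k$. Its {\em girth} is the length of a shortest cycle of the underlying undirected multigraph.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ for which the following holds under the UGC. For all integers $k\ge1$ and $g\ge2$ and every $\varepsilon>0$, a randomized polynomial-time algorithm transforms a Boolean formula $\varphi$ into a $k$-regular oriented graph $D$ of girth greater than $g$ such that
\begin{description}
\item[(i)] if $\varphi$ is satisfiable, then $\fas(D)\le\varepsilon m$ with probability at least $2/3$;
\item[(ii)] if $\varphi$ is not satisfiable, then $\fas(D)\ge(\frac12-\frac{C}{\sqrt k})m$ with probability at least $2/3$.
\end{description}
\end{theorem}

Note that $\varepsilon$ may be arbitrarily small while $k$ stays fixed. A proof of the UGC has recently been announced \cite{OpenAI}. We keep the hypothesis explicit; given that proof, it can be omitted throughout.

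Let $\alpha_\Delta$ be the supremum of the numbers $\alpha$ for which some randomized polynomial-time algorithm finds, in every digraph $D$ of maximum degree at most $\Delta$, an acyclic subdigraph of expected size at least $\alpha\cdot\acs(D)$.

\begin{corollary}\label{cor:ratio}
Assume the UGC and ${\rm NP}\not\subseteq{\rm BPP}$. For every $\Delta\ge2$,
\[
\frac12+\frac{\sqrt2}{6\sqrt\Delta}\ \le\ \alpha_\Delta\ \le\ \frac12+\frac{2C}{\sqrt\Delta}.
\]
\end{corollary}

Let us outline the proof of Theorem~\ref{thm:main}. We start from the hard digraphs of \cite{GHMRC} and follow the degree reduction of Trevisan \cite{Trevisan2001}: each vertex is replaced by many copies, and a sparse random set of arcs is sampled between the copies. Trevisan's analysis is a union bound over all assignments, and it loses $O(\sqrt{(\log q)/\Delta})$ for an alphabet of size $q$. (See \cite{LM2024} for a refinement for large alphabets and small soundness.) For orderings of $N$ vertices the alphabet has size $N$, so this bound is useless at constant degree. We use instead that orderings cannot orient the edges of a cycle in all possible ways. Hence they form a set system of VC-dimension less than $N$, a fact familiar in the theory of learning to rank \cite{RA2011}. Chaining then bounds the sampling error by $O(1/\sqrt\Delta)$ for all orderings at once, with no logarithmic loss. In the case of random tournaments, this role is played by the dyadic argument of \cite{dlV1983}. Finally, we make the digraph regular by linking many copies of it in a long cycle, which changes $\fas/m$ very little.

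The rate $1/\sqrt\Delta$ is not universal among problems on bounded-degree graphs. For {\sc Max Cut}, the optimal gain over the Goemans--Williamson ratio was recently shown to be $1/\Delta$ up to logarithmic factors \cite{BGHKLMM}.

\subsection{Exact Coefficients}\label{sec:coef}

For bipartite digraphs we can determine the coefficients exactly. Let ${\cal B}_d$ be the class of bipartite oriented multigraphs in which all vertices of one part have degree at most $d$. For $d\ge2$ and $j=\lfloor d/2\rfloor$, put
\[
\beta_d=\frac12-\frac{1}{4j}\left(\frac{4^j}{\binom{2j}{j}}-1\right).
\]
By Stirling's formula, $\beta_d=\frac12-(1+o(1))\sqrt{\pi/(8d)}$.

\begin{theorem}\label{thm:bip}
Let $d\ge2$ and $\varepsilon>0$ be fixed.
\begin{description}
\item[(i)] Every $D\in{\cal B}_d$ has a feedback arc set of size at most $\beta_dm$, which can be found in deterministic polynomial time. The bound is attained by an oriented graph in ${\cal B}_d$.
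\item[(ii)] Under the UGC, it is NP-hard to tell $\fas(D)\le\varepsilon m$ from $\fas(D)\ge(\beta_d-\varepsilon)m$ for oriented graphs $D\in{\cal B}_d$.
\item[(iii)] Under the UGC and for every $\Delta\ge d$, the reduction in (ii) has a randomized version whose output has maximum degree at most $\Delta$, with $\beta_d-\varepsilon$ replaced by $\beta_d-C'_d/\sqrt\Delta$. Here $C'_d$ depends only on $d$.
\end{description}
\end{theorem}

Thus, under the UGC and ${\rm P}\ne{\rm NP}$, the best ratio of a deterministic polynomial-time algorithm on ${\cal B}_d$ is exactly $1-\beta_d$. In this class the extremal problem and the approximation problem have the same answer. Table~\ref{table:1} gives the first values. It shows that the bound $\fas(D)\le m/3$ holds throughout ${\cal B}_d$ precisely when $d\le7$, and that for $d\ge8$ even a $2/3$-approximation is hard.

\begin{table}[t]
\centering
\caption{The tight coefficient and the optimal approximation ratio for ${\cal B}_d$}\label{table:1}
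\begin{tabular}{|c||c|c|c|c|c|} \hline
& $d=2,3$ & $d=4,5$ & $d=6,7$ & $d=8,9$ & $d=10,11$ \\ \hline\hline
$\beta_d$ & $1/4$ & $7/24$ & $19/60$ & $187/560$ & $437/1260$ \\ \hline
$1-\beta_d$ & $3/4$ & $17/24$ & $41/60$ & $373/560$ & $823/1260$ \\ \hline
\end{tabular}
\end{table}

Part (iii) follows from Theorem~\ref{thm:ocsp}, which shows that for {\em every} ordering constraint satisfaction problem with at most $B$ occurrences per variable, it is hard to beat a random ordering by more than $O(1/\sqrt B)$. Algorithms for such problems were given by Guruswami and Zhou \cite{GZ2012} and by Makarychev \cite{Mak2013}. It is noted in \cite{Mak2013} that Trevisan's theorem gives a barrier of this order for ordering constraints that encode Boolean ones. That argument does not cover {\sc Maximum Acyclic Subgraph}.

We do not determine the leading constant in Corollary~\ref{cor:ratio}. Nor do we resolve the problem of \cite{GLYZ} on the largest ratio of $\fas(D)$ to the number of vertices when $\Delta\le5$. In view of Theorem~\ref{thm:bip}, we ask the following.

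\begin{problem}
Does $\sqrt\Delta\,(\alpha_\Delta-\frac12)$ converge, and if so, to what limit?
\end{problem}

\subsection{Additional Notation and Terminology}

We write $d^+(v)$, $d^-(v)$ and $d(v)$ for the out-degree, in-degree and degree of $v$, and we put $x^+=\max(x,0)$ for real $x$. An arc $xy$ is {\em backward} in an ordering if $y$ precedes $x$, and {\em forward} otherwise. So $\fas(D)$ is the minimum number of backward arcs in an ordering of $V(D)$. From now on, {\em cycles}, {\em paths} and {\em distances} refer to the underlying multigraph, unless they are called directed. Two arcs with the same ends form a cycle of length 2.

A {\em payoff} of arity $r\ge2$ is a function $P:S_r\to[0,1]$. Its maximum and average values are $P_{\max}$ and $P_{\rm av}$. An {\em instance} $I$ is a nonempty list of $r$-tuples, each consisting of $r$ distinct variables. An ordering $\sigma$ of the variables induces a permutation $\sigma|_e\in S_r$ on each tuple $e$. Let $\val(I)$ be the maximum over $\sigma$ of the average of $P(\sigma|_e)$ over the tuples of $I$. We use the main theorem of \cite{GHMRC} in the following form. (Weights on tuples can be rounded to multiplicities with an arbitrarily small error.)

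\begin{theorem}\label{thm:ghmrc}\cite{GHMRC}
Assume the UGC. For every payoff $P$ and every $\eta>0$, a polynomial-time algorithm transforms a Boolean formula $\varphi$ into an instance $I$ such that $\val(I)\ge P_{\max}-\eta$ if $\varphi$ is satisfiable, and $\val(I)\le P_{\rm av}+\eta$ otherwise.
\end{theorem}

In particular, for $r=2$ we obtain a digraph $G$ with $M$ arcs that has $\fas(G)\le\eta M$ in the first case and $\fas(G)\ge(\frac12-\eta)M$ in the second.

A family $\cal F$ of subsets of a finite set $\Omega$ {\em shatters} $T\subseteq\Omega$ if every subset of $T$ has the form $T\cap F$ with $F\in\cal F$. The {\em VC-dimension} of $\cal F$ is the largest size of a shattered set. The next result is a standard consequence of Dudley's chaining bound; see \cite[Theorem 8.3.23]{Vershynin}.

\begin{theorem}\label{thm:vc}
There is an absolute constant $K$ with the following property. Let $\cal F$ have VC-dimension at most $h$, where $h\ge1$, and let $e_1,\dots,e_s$ be independent samples from a probability distribution $\mu$ on $\Omega$. Then
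\[
\E\max_{F\in\cal F}\left|\frac{|\{i: e_i\in F\}|}{s}-\mu(F)\right|\le K\sqrt{h/s}.
\]
\end{theorem}

Section~\ref{sec:main} contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:ratio}. Section~\ref{sec:ocsp} treats general payoffs, and Theorem~\ref{thm:bip} is proved in Section~\ref{sec:bip}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

For an ordering $\sigma$ of a set $W$, let $F_\sigma$ be the set of ordered pairs $xy$ of distinct elements of $W$ such that $y$ precedes $x$.

\begin{lemma}\label{lem:forest}
The family of all sets $F_\sigma$ has VC-dimension less than $|W|$.
\end{lemma}

\begin{proof}
A set $T$ of at least $|W|$ ordered pairs, viewed as a digraph on $W$, contains a cycle $x_1x_2\dots x_\ell x_1$ with $\ell\ge2$. Traverse this cycle, and let $T'$ consist of its arcs that are traversed against their direction. If $T\cap F_\sigma=T'$, then $x_i$ precedes $x_{i+1}$ in $\sigma$ for every $i$ modulo $\ell$, which is impossible. So $T$ is not shattered.
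\end{proof}

The next lemma shows that a digraph with a large minimum feedback arc set is nearly balanced.

\begin{lemma}\label{lem:balance}
If $G$ has $M$ arcs and $\fas(G)\ge(\frac12-\eta)M$, then
\[
\sum_{v\in V(G)}|d^+(v)-d^-(v)|\le4\eta M.
\]
\end{lemma}

\begin{proof}
Denote the sum by $b$. Let $X=\{v:d^+(v)>d^-(v)\}$ and $Y=V(G)\setminus X$. Suppose that $a$ arcs go from $X$ to $Y$ and $a'$ arcs go from $Y$ to $X$. Then $a-a'=b/2$. Place $X$ before $Y$, and order each of the two sets so that at most half of the arcs inside it are backward. This gives
\[
\fas(G)\le\frac{M-a-a'}{2}+a'=\frac M2-\frac b4,
\]
and the lemma follows.
\end{proof}

We now carry out the degree reduction. This step uses no complexity assumption.

\begin{lemma}\label{lem:sample}
Fix integers $k\ge1$ and $g\ge2$ and a real $\eta>0$. Given a digraph $G$ with $M\ge1$ arcs, a randomized polynomial-time algorithm constructs a digraph $H$ on some number $N$ of vertices, with girth greater than $g$ and all in-degrees and out-degrees at most $k$, such that the following hold.
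\begin{description}
\item[(A):] If $\fas(G)\le\eta M$, then $\fas(H)\le3\eta kN$ with probability at least $2/3$.
\item[(B):] If $\fas(G)\ge(\frac12-\eta)M$, then with probability at least $2/3$,
\[
\fas(H)\ge\left(\frac12-7\eta-\frac{3K+9}{\sqrt k}\right)kN.
\]
\end{description}
\end{lemma}

\begin{proof}
Delete the isolated vertices of $G$ and put $t=(2k)^{g+1}$. Let $W$ consist of $t\,d(v)$ {\em copies} of each vertex $v$ of $G$, so that $N=|W|=2tM$. Define a distribution $\mu$ on ordered pairs from $W$ as follows. Choose an arc $uv$ of $G$ uniformly at random, and then choose a copy of $u$ and a copy of $v$ uniformly and independently. Let $S$ be the digraph on $W$ whose arcs are $s=kN$ independent samples from $\mu$.

We obtain $H$ from $S$ in two steps. First delete all arcs that lie on cycles of length at most $g$ in $S$. Then, as long as some vertex has out-degree (in-degree, respectively) greater than $k$, delete an arc leaving (entering, respectively) that vertex. Let $R_1$ and $R_2$ be the numbers of arcs deleted in the two steps. Clearly $H$ has the required girth and degrees.

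To prove (A), take an optimal ordering of $G$ and replace each vertex by its copies, placed consecutively. A sample from $\mu$ is backward with probability at most $\eta$. Thus $\E\,\fas(H)\le\E\,\fas(S)\le\eta s$, and (A) follows from Markov's inequality.

For (B), assume that $\fas(G)\ge(\frac12-\eta)M$. We prove three claims.

\2

{\bf Claim A:} {\em $\fas(S)\ge(\frac12-\eta-Z)s$ for a random variable $Z\ge0$ with $\E Z\le K/\sqrt k$.}

\2

{\bf Proof of Claim A:} Fix an ordering $\sigma$ of $W$. Choose one copy of each vertex of $G$, uniformly and independently, and order $V(G)$ as $\sigma$ orders the chosen copies. The ends of each arc of $G$ are distinct, so the expected number of backward arcs of $G$ is $M\mu(F_\sigma)$. Every ordering of $G$ has at least $\fas(G)$ backward arcs. Hence $\mu(F_\sigma)\ge\frac12-\eta$.

Let $Z$ be the maximum over $\sigma$ of the absolute difference between $\mu(F_\sigma)$ and the fraction of arcs of $S$ that are backward in $\sigma$. Then $\fas(S)\ge(\frac12-\eta-Z)s$. By Lemma~\ref{lem:forest} and Theorem~\ref{thm:vc}, $\E Z\le K\sqrt{N/s}=K/\sqrt k$.

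\2

{\bf Claim B:} {\em $\E R_1\le s/\sqrt k$.}

\2

{\bf Proof of Claim B:} Let $p(x,y)$ be the probability that a sample from $\mu$ is $xy$ or $yx$. Suppose that $x$ is a copy of $u$ and $y$ is a copy of $v$. At most $d(u)$ arcs of $G$ join $u$ and $v$, so
\[
p(x,y)\le\frac{d(u)}{M\cdot t\,d(u)\cdot t\,d(v)}\le\frac{2}{Nt}.
\]
Also, for every copy $x$ of $u$,
\[
\sum_{y\in W}p(x,y)=\frac{d(u)}{M\cdot t\,d(u)}=\frac2N.
\]
Condition on one of the samples being $xy$. For $\ell\ge1$, the expected number of paths of length $\ell$ between $x$ and $y$ formed by the other samples is at most
\[
s^\ell\sum_{x_1,\dots,x_{\ell-1}}p(x,x_1)p(x_1,x_2)\cdots p(x_{\ell-1},y)\le s^\ell\left(\frac2N\right)^{\ell-1}\frac{2}{Nt}=\frac{(2k)^\ell}{t}.
\]
Summing over $1\le\ell\le g-1$, we see that the sample lies on a cycle of length at most $g$ with probability at most $(2k)^g/t=1/(2k)\le1/\sqrt k$.

\2

{\bf Claim C:} {\em $\E R_2\le(2\eta+2/\sqrt k)s$.}

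\2

{\bf Proof of Claim C:} Each deletion in the second step reduces the total excess of the in-degrees and out-degrees over $k$. Therefore
\[
R_2\le\sum_{x\in W}\Big((d_S^+(x)-k)^++(d_S^-(x)-k)^+\Big).
\]
Let $x$ be a copy of $v$, and put $b_v=(d_G^+(v)-d_G^-(v))/d_G(v)$. Then $d_S^+(x)$ and $d_S^-(x)$ are binomial random variables with means $k(1+b_v)$ and $k(1-b_v)$. The variance of a binomial variable $X$ is at most its mean, so
\[
\E(X-k)^+\le(\E X-k)^++\E|X-\E X|\le(\E X-k)^++\sqrt{\E X}.
\]
Thus the term of $x$ in the sum has expectation at most $k|b_v|+2\sqrt k$. By Lemma~\ref{lem:balance},
\[
\E R_2\le kt\sum_{v}|d_G^+(v)-d_G^-(v)|+2N\sqrt k\le4\eta ktM+2N\sqrt k=\Big(2\eta+\frac{2}{\sqrt k}\Big)s.
\]

\2

We can now prove (B). Deleting one arc decreases $\fas$ by at most one, so Claim A gives
\[
\frac{\fas(H)}{s}\ge\frac12-\eta-\left(Z+\frac{R_1+R_2}{s}\right).
\]
By the three claims, the nonnegative quantity in brackets has expectation at most $2\eta+(K+3)/\sqrt k$. With probability at least $2/3$ it is at most three times this value, which proves (B).
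\end{proof}

It remains to make the digraph regular, without creating short cycles or many backward arcs.

\begin{lemma}\label{lem:regular}
Fix integers $k\ge1$, $g\ge2$ and $L\ge2$. Let $H$ be a digraph on $N$ vertices, with girth greater than $g$ and all in-degrees and out-degrees at most $k$. In polynomial time we can construct a $k$-regular oriented graph $D$ of girth greater than $g$ such that
\[
\frac{\fas(H)}{kN}\le\frac{\fas(D)}{|A(D)|}\le\frac{\fas(H)}{kN}+\frac1L.
\]
\end{lemma}

\begin{proof}
The sums $\sum_x(k-d_H^+(x))$ and $\sum_x(k-d_H^-(x))$ are equal. So we can add a set $Q$ of at most $kN$ new arcs, allowing loops and parallel arcs, such that $H+Q$ is $k$-regular. Colour $Q$ greedily so that distinct arcs having ends within distance $g$ in $H+Q$ get different colours. This needs at most $q$ colours, where $q$ depends only on $k$ and $g$.

Free groups are residually finite. Hence there is a finite group $\Gamma$ with elements $\gamma_1,\dots,\gamma_q$ such that no nonempty reduced word of length at most $g$ in the letters $\gamma_c^{\pm1}$ evaluates to the identity. This group does not depend on $H$.

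Let $V(D)=V(H)\times\mathbb Z_L\times\Gamma$. For all $i\in\mathbb Z_L$ and $h\in\Gamma$, include the following arcs in $D$:
\begin{itemize}
\item an arc from $(x,i,h)$ to $(y,i,h)$ for each arc $xy$ of $H$;
\item an arc from $(x,i,h)$ to $(y,i+1,h\gamma_c)$ for each arc $xy\in Q$ of colour $c$.
\end{itemize}
The arcs leaving (entering, respectively) $(x,i,h)$ correspond bijectively to the arcs leaving (entering, respectively) $x$ in $H+Q$. Thus $D$ is $k$-regular and has $L|\Gamma|kN$ arcs.

The arcs of the first kind form $L|\Gamma|$ disjoint copies of $H$, which gives the lower bound on $\fas(D)$. For the upper bound, delete a minimum feedback arc set from each copy, and delete the $|\Gamma||Q|$ arcs from level $i=L-1$ to level $i=0$. Every remaining arc of the second kind increases the level, so no directed cycle remains.

Finally, suppose that $D$ has a loop or a cycle of length at most $g$. It projects to a closed walk $U$ in $H+Q$ that never traverses an arc and then immediately retraces it. Every nonempty closed walk with this property contains a cycle. As $H$ has girth greater than $g$, no nonempty closed subwalk of $U$ lies in $H$. In particular, $U$ uses an arc of $Q$.

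Read along $U$, and write $\gamma_c$ or $\gamma_c^{-1}$ whenever an arc of $Q$ of colour $c$ is traversed along or against its direction. The resulting word is nonempty, has length at most $g$, and evaluates to the identity. So two consecutive letters cancel. Distinct arcs of $Q$ on $U$ have distinct colours, so these letters come from one arc traversed in opposite directions. The part of $U$ between the two traversals is a nonempty closed walk in $H$, a contradiction. Hence $D$ has girth greater than $g\ge2$, and in particular it is an oriented graph.
\end{proof}

We combine these lemmas to prove the main theorem, which we recall in short form.

\2

\noindent{\bf Theorem \ref{thm:main}.} {\em Under the UGC, satisfiability has a randomized polynomial-time reduction to distinguishing $\fas(D)\le\varepsilon m$ from $\fas(D)\ge(\frac12-C/\sqrt k)m$ for $k$-regular oriented graphs $D$ of girth greater than $g$.}

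\begin{proof}
Let $C=3K+10$ and $\eta=\min\{\varepsilon/4,\,1/(7\sqrt k)\}$. Apply Theorem~\ref{thm:ghmrc} to $\varphi$ to obtain a digraph $G$. Apply Lemma~\ref{lem:sample} to $G$ to obtain $H$, and then Lemma~\ref{lem:regular} with $L=\lceil1/\eta\rceil$ to obtain $D$. If $\varphi$ is satisfiable, then with probability at least $2/3$ we have $\fas(D)/m\le3\eta+\eta\le\varepsilon$. Otherwise, with probability at least $2/3$,
\[
\frac{\fas(D)}{m}\ge\frac12-7\eta-\frac{3K+9}{\sqrt k}\ge\frac12-\frac{C}{\sqrt k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ratio}]
For the lower bound, remove pairs of opposite arcs until an oriented multigraph remains, and apply Theorem~\ref{thm:zhou} to it. Every ordering makes exactly one arc of each removed pair forward, so the approximation ratio holds for the original digraph as well.

For the upper bound, let $k=\lfloor\Delta/2\rfloor\ge\Delta/4$ and $\theta=\frac12+C/\sqrt k$. Suppose that some algorithm achieves a ratio $\alpha>\theta$, and choose $\varepsilon>0$ with $\alpha(1-\varepsilon)>\theta$. If $\fas(D)\le\varepsilon m$, then the algorithm returns more than $\theta m$ arcs with probability at least $\alpha(1-\varepsilon)-\theta$. A constant number of repetitions raises this probability to $0.99$. If $\fas(D)\ge(\frac12-C/\sqrt k)m$, the algorithm never returns more than $\theta m$ arcs. By Theorem~\ref{thm:main}, we can therefore decide satisfiability with success probability at least $0.66$, so ${\rm NP}\subseteq{\rm BPP}$. Hence $\alpha_\Delta\le\theta\le\frac12+2C/\sqrt\Delta$.
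\end{proof}

\section{Hardness for general ordering constraints}\label{sec:ocsp}

\begin{theorem}\label{thm:ocsp}
For every $r\ge2$ there is a constant $C_r$ for which the following holds under the UGC. Let $P$ be a payoff of arity $r$, let $B\ge1$ be an integer and let $\varepsilon>0$. A randomized polynomial-time algorithm transforms a Boolean formula $\varphi$ into an instance $J$ in which every variable lies in at most $B$ tuples. With probability at least $2/3$, we have $\val(J)\ge P_{\max}-\varepsilon$ if $\varphi$ is satisfiable, and $\val(J)\le P_{\rm av}+C_r/\sqrt B$ otherwise.
\end{theorem}

\begin{proof}
We take $C_r\ge\sqrt{40r}$. For $B<40r$ the second conclusion is then vacuous, and we may output a single tuple. So assume that $B\ge40r$.

Let $\eta=\min\{\varepsilon/20,1/B\}$, and let $I$ be the instance given by Theorem~\ref{thm:ghmrc}. Suppose that $I$ has $M$ tuples and that the variable $v$ lies in $d(v)$ of them. Let $W$ consist of $2d(v)$ copies of each variable $v$, so that $N=|W|=2rM$. Let $\mu$ be the distribution obtained by choosing a uniformly random tuple of $I$ and replacing its variables by independent uniformly random copies. Let $S$ be a list of $s=BM$ independent samples from $\mu$. Obtain $J$ from $S$ by deleting every tuple containing a copy that lies in more than $B$ tuples of $S$. (If no tuple remains, output a single arbitrary tuple.)

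A given copy lies in a sample with probability $1/(2M)$. So the number of other samples that contain a given entry of a given sample has mean and variance at most $B/2$. By Chebyshev's inequality, this number is at least $B$ with probability at most $2/B$. Hence, with probability at least $0.9$, the fraction $\delta$ of deleted tuples satisfies $\delta\le20r/B\le\frac12$.

Suppose that $\varphi$ is satisfiable. Take an optimal ordering for $I$ and place the copies of each variable consecutively, obtaining an ordering $\sigma$ of $W$. The nonnegative loss $P_{\max}-P(\sigma|_e)$ has expectation at most $\eta$ under $\mu$. With probability at least $0.9$, its average over $S$ is at most $10\eta$. So with probability at least $0.8$, its average over $J$ is at most $20\eta\le\varepsilon$.

Now suppose that $\varphi$ is not satisfiable. Choosing one random copy of each variable, as in Claim~A, shows that $\E_{e\sim\mu}P(\sigma|_e)\le P_{\rm av}+\eta$ for every ordering $\sigma$ of $W$. For $\theta\in[0,1]$, let ${\cal F}_\theta$ be the family of sets $\{e:P(\sigma|_e)\ge\theta\}$, one for each $\sigma$.

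We bound the VC-dimension of ${\cal F}_\theta$. Suppose that it shatters $h\ge N$ tuples. These tuples contain at most $hr^2$ ordered pairs of copies, and the payoffs of the tuples are determined by which of the pairs lie in $F_\sigma$. By Lemma~\ref{lem:forest} and the Sauer--Shelah lemma \cite[Section 8.3]{Vershynin},
\[
2^h\le\left(\frac{\mathrm e\,hr^2}{N}\right)^N.
\]
This bounds $h/N$ in terms of $r$. So ${\cal F}_\theta$ has VC-dimension at most $c_rN$, where $c_r\ge1$ depends only on $r$.

Since $P(\sigma|_e)=\int_0^1{\bf 1}[P(\sigma|_e)\ge\theta]\,d\theta$, we may apply Theorem~\ref{thm:vc} for each $\theta$ and integrate. This gives
\[
\E\max_\sigma\left|\frac1s\sum_{e\in S}P(\sigma|_e)-\E_{e\sim\mu}P(\sigma|_e)\right|\le K\sqrt{\frac{c_rN}{s}}=K\sqrt{\frac{2rc_r}{B}}.
\]
Also $\val(S)\ge(1-\delta)\val(J)\ge\val(J)-\delta$. By Markov's inequality, with probability at least $0.8$ we have
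\[
\val(J)\le P_{\rm av}+\eta+10K\sqrt{\frac{2rc_r}{B}}+\frac{20r}{B}\le P_{\rm av}+\frac{C_r}{\sqrt B}
\]
for a suitable constant $C_r$.
\end{proof}

\section{Proof of Theorem \ref{thm:bip}}\label{sec:bip}

The algorithm orders one part at random and inserts each vertex of the other part in its best position. This is the move used in the local search of \cite{Mak2013}, and here its effect can be computed exactly.

For $z\in\mathbb R^n$ and a uniformly random permutation $\pi$ of $\{1,\dots,n\}$, let
\[
f(z)=\frac12\,\E\max_{0\le\ell\le n}\Big(\sum_{i\le\ell}z_{\pi(i)}-\sum_{i>\ell}z_{\pi(i)}\Big).
\]
The function $f$ is convex. It is unchanged by permuting the entries or by appending zeros, and reversing $\pi$ shows that $f(-z)=f(z)$. For $j\ge1$ put $a_j=4^j/\binom{2j}{j}$ and $\lambda_j=(a_j-1)/(4j)$, so that $\beta_d=\frac12-\lambda_{\lfloor d/2\rfloor}$.

\begin{lemma}\label{lem:walk}
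Let $j\ge1$, and let $z$ be an integer vector with $\sum_i|z_i|=n\le2j+1$. Then $f(z)\ge\lambda_jn$. Equality holds if $z$ consists of $j$ entries $1$ and $j$ entries $-1$.
\end{lemma}

\begin{proof}
We may assume that $n\ge1$ and, by adding or removing zeros, that $z$ has exactly $n$ entries. If some entry $a$ has $|a|\ge2$, then another entry is zero. Replace the two entries $(a,0)$ by $(a-a/|a|,\,a/|a|)$. The new vector is a convex combination of $z$ and the vector obtained from $z$ by swapping these entries, so $f$ does not increase. Repeating this, we may assume that $z$ has $p$ entries $1$ and $n-p$ entries $-1$. As $f(-z)=f(z)$, we may also assume that $p\le n/2$.

By the reflection principle, for $1\le i\le p$ the maximum partial sum of a random arrangement of $z$ is at least $i$ with probability $\binom{n}{p-i}/\binom np$. Hence
\[
f(z)=\frac n2-p+T_p,\qquad\mbox{where }\ T_p=\binom np^{-1}\sum_{i<p}\binom ni.
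\]
We have $T_{p+1}=(T_p+1)\frac{p+1}{n-p}$. So if $p+1\le n/2$, then replacing $p$ by $p+1$ changes $f(z)$ by
\[
T_{p+1}-T_p-1=(T_p+1)\left(\frac{p+1}{n-p}-1\right)\le0.
\]
It therefore suffices to consider $p=\lfloor n/2\rfloor$.

{\bf Case 1.} $n=2p$. Then $f(z)=T_p=(a_p-1)/2=\lambda_pn$. For $p=j$ this is the statement about equality.

{\bf Case 2.} $n=2p+1$ with $p\ge1$. Then
\[
f(z)=\frac{4^p}{\binom{2p+1}{p}}-\frac12=\frac{(p+1)a_p}{2p+1}-\frac12,
\]
and therefore
\[
f(z)-\lambda_pn=\frac{2p+1-a_p}{4p(2p+1)}.
\]
This is nonnegative because $4^p\le(2p+1)\binom{2p}{p}$.

{\bf Case 3.} $n=1$. Then $f(z)=\frac12>\lambda_1$.

It remains to check that $\lambda_p$ is nonincreasing in $p$. Since $a_{p+1}=a_p\frac{2p+2}{2p+1}$, the inequality $\lambda_{p+1}\le\lambda_p$ is equivalent to $(p+1)a_p\ge2p+1$. This holds because $a_p\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
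Put $j=\lfloor d/2\rfloor$.

(i) Let $D$ have parts $X$ and $Y$, with $d(y)\le d$ for all $y\in Y$. For $y\in Y$, define a vector $z^y$ indexed by the neighbours of $y$. Its entry at $x$ is $a$ if there are $a$ arcs from $x$ to $y$, and $-a$ if there are $a$ arcs from $y$ to $x$.

Fix an ordering of $X$ and insert $y$ into it. Among the arcs at $y$, the number of forward arcs minus the number of backward arcs equals the sum of the entries of $z^y$ before $y$ minus the sum of those after $y$. As $Y$ is independent, we can insert all vertices of $Y$ in their best positions simultaneously. If the ordering of $X$ is uniformly random, then by Lemma~\ref{lem:walk} the expected number of backward arcs is
\[
\sum_{y\in Y}\left(\frac{d(y)}2-f(z^y)\right)\le\Big(\frac12-\lambda_j\Big)\sum_{y\in Y}d(y)=\beta_dm.
\]
To derandomize, choose the ordering of $X$ from left to right by the method of conditional expectations. Each conditional expectation is a sum over $y\in Y$, and each term is computed by listing at most $d!$ orderings of the neighbours of $y$.

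For tightness, let $|X|=2j$. For every $j$-subset $T$ of $X$, take one vertex of $Y$ with in-neighbourhood $T$ and out-neighbourhood $X\setminus T$. In any ordering of $X$, each arrangement of $j$ entries $1$ and $j$ entries $-1$ arises from exactly one vertex of $Y$. By the equality in Lemma~\ref{lem:walk}, this oriented graph has $\fas(D)=\beta_dm$.

(ii) We use a gadget to pass from ordering constraints to arcs; for a reduction of the same type, see \cite{AMW2015}. Consider vertices $x_1,\dots,x_{2j}$ and one further vertex $y$, with arcs $x_iy$ for $i\le j$ and $yx_i$ for $i>j$. For an ordering $\pi$ of $x_1,\dots,x_{2j}$, let $c(\pi)$ be the least number of backward arcs over all positions of $y$, and define the payoff $P(\pi)=1-c(\pi)/(2j)$. Then $P_{\max}=1$, and $P_{\rm av}=1-\beta_d$ by Lemma~\ref{lem:walk}.

Given an instance $I$ for $P$, let $X$ be its set of variables, and attach a new vertex $y$ as above to each tuple of $I$. The result is an oriented graph $D\in{\cal B}_d$. The new vertices can be placed independently of one another, so
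\[
\fas(D)/m=1-\val(I).
\]
Now (ii) follows from Theorem~\ref{thm:ghmrc}.

(iii) Apply the same construction to the instance given by Theorem~\ref{thm:ocsp} with $r=2j$ and $B=\Delta$. Each vertex of $X$ has degree at most $\Delta$, and each new vertex has degree $2j\le\Delta$. So we may take $C'_d=C_{2j}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alon2002} N. Alon, Voting paradoxes and digraphs realizations, Adv. Applied Math. 29 (2002) 126--135.

\bibitem{AMW2015} P. Austrin, R. Manokaran and C. Wenner, On the NP-hardness of approximating ordering-constraint satisfaction problems, Theory of Computing 11 (2015) 257--283.

\bibitem{BS1990} B. Berger and P.W. Shor, Approximation algorithms for the maximum acyclic subgraph problem. In: Proc. First ACM-SIAM Symposium on Discrete Algorithms (1990) 236--243.

\bibitem{BS1997} B. Berger and P.W. Shor, Tight bounds for the maximum acyclic subgraph problem, J. Algorithms 25 (1997) 1--18.

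\bibitem{BGHKLMM} R.-D. Buhai, S. Ghoshal, N. Huang, P. Kothari, E. Lee, K. Makarychev and Y. Makarychev, Optimal algorithms and hardness for Max-Cut in bounded degree graphs, arXiv:2610.27216 (2026).

\bibitem{dlV1983} W. Fernandez de la Vega, On the maximum cardinality of a consistent set of arcs in a random tournament, J. Combin. Theory Ser. B 35 (1983) 328--332.

\bibitem{GHMRC} V. Guruswami, J. H{\aa}stad, R. Manokaran, P. Raghavendra and M. Charikar, Beating the random ordering is hard: every ordering CSP is approximation resistant, SIAM J. Comput. 40 (2011) 878--914.

\bibitem{GZ2012} V. Guruswami and Y. Zhou, Approximating bounded occurrence ordering CSPs. In: Proc. APPROX/RANDOM 2012, 158--169.

\bibitem{GLYZ} G. Gutin, H. Lei, A. Yeo and Y. Zhou, Upper bounds on minimum size of feedback arc set of directed multigraphs with bounded degree, arXiv:2409.07680 (2024).

\bibitem{Hanauer2017} K. Hanauer, Linear Orderings of Sparse Graphs, PhD thesis, Universit{\"a}t Passau, 2017.

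\bibitem{HBA2013} K. Hanauer, F.J. Brandenburg and C. Auer, Tight upper bounds for minimum feedback arc sets of regular graphs. In: Proc. WG 2013, Lect. Notes Comput. Sci. 8165 (2013) 298--309.

\bibitem{Jung1970} H.A. Jung, On subgraphs without cycles in tournaments. In: Combinatorial Theory and Its Applications II, North-Holland (1970) 675--677.

\bibitem{Khot2002} S. Khot, On the power of unique 2-prover 1-round games. In: Proc. STOC 2002, 767--775.

\bibitem{LM2024} E. Lee and P. Manurangsi, Hardness of approximating bounded-degree Max 2-CSP and independent set on $k$-claw-free graphs, arXiv:2309.04099 (2023).

\bibitem{Mak2013} K. Makarychev, Local search is better than random assignment for bounded occurrence ordering $k$-CSPs. In: Proc. STACS 2013; arXiv:1210.1890.

\bibitem{OpenAI} OpenAI, The Unique Games Theorem, preprint, September 2026, \url{github.com/openai/math}.

\bibitem{RA2011} K. Radinsky and N. Ailon, Ranking from pairs and triplets: information quality, evaluation methods and query complexity. In: Proc. WSDM 2011, 105--114.

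\bibitem{Spencer1971} J. Spencer, Optimal ranking of tournaments, Networks 1 (1971) 135--138.

\bibitem{Spencer1980} J. Spencer, Optimally ranking unrankable tournaments, Period. Math. Hungar. 11 (1980) 131--144.

\bibitem{Trevisan2001} L. Trevisan, Non-approximability results for optimization problems on bounded degree instances. In: Proc. STOC 2001, 453--461.

\bibitem{Vershynin} R. Vershynin, High-Dimensional Probability, first edition, Cambridge University Press, 2018.

\bibitem{Zhou2026} Y. Zhou, The optimal constant for minimum weight feedback arc sets in oriented graphs, arXiv:2607.20996 (2026).

\end{thebibliography}
\end{document}
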